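\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf I}
\newcommand{\ent}{\mathbf{Ent}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\vphi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mvb}{\mu_{\varphi,\beta}}

\title{Sharp $\Phi$-entropy inequalities of Brascamp--Lieb type for convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove $\Phi$-entropy and Beckner inequalities for the convex measures $\vphi^{-\beta}dx$ on $\R^n$, $\beta\ge n+1$, without assuming that $\vphi$ is uniformly convex. The gradient is weighted by the inverse of a matrix which combines the Hessian of $\vphi$ with a field of paraboloids supporting its graph. These inequalities contain the dimensional Brascamp--Lieb inequality, and they strengthen the known $\Phi$-entropy inequalities for uniformly convex potentials. For $n\ge2$ we show that both coefficients of the matrix are optimal for every Beckner exponent, and that our condition on $\Phi$ is necessary at the critical exponent. In the log-concave limit we obtain an interpolation between the Brascamp--Lieb and the logarithmic Sobolev inequalities.
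\end{abstract}

\section{Introduction}

Throughout the paper $\vphi:\R^n\to(0,\infty)$ is a $C^2$ function with positive definite Hessian $D^2\vphi$, and $\vphi^{-\beta}$ is integrable. We work with the convex probability measure
\[
d\mvb=Z_{\vphi,\beta}^{-1}\,\vphi(x)^{-\beta}\,dx .
\]
Given a probability measure $\mu$, a convex function $\Phi$ on an open interval $I$, and a function $f$ with values in $I$ such that $f,\Phi(f)\in L^1(\mu)$, we write
\[
\ent^\Phi_\mu(f)=\int\Phi(f)\,d\mu-\Phi\Big(\int f\,d\mu\Big).
\]
Nguyen \cite{N19} bounded $\ent^\Phi_{\mvb}(f)$ when $D^2\vphi\ge c\,\I_n$ for some $c>0$. Our purpose is to replace the constant $c$ by a matrix which follows the Hessian from point to point, and to do so with the best coefficients.

A \emph{supporting field} of $\vphi$ is a continuous field $A$ of nonnegative symmetric matrices such that
\begin{equation}\label{eq:support}
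\vphi(y)\ge\vphi(x)+\la\na\vphi(x),y-x\ra+\frac12\la A(x)(y-x),y-x\ra,\qquad x,y\in\R^n .
\end{equation}
The choice $A=0$ is always possible, and $A=c\,\I_n$ is possible when $D^2\vphi\ge c\,\I_n$. Letting $y\to x$ shows that $A\le D^2\vphi$. Our first main result reads as follows.

\begin{theorem}\label{main}
Let $\beta\ge n+1$, $k\ge0$ and $m=\min\{k,\beta-n-1\}$. Let $A$ be a supporting field of $\vphi$, and let $\Phi\in C^4(I)$ satisfy $\Phi''>0$ and
\begin{equation}\label{eq:cond}
k\,\Phi^{(4)}\Phi''\ge(2k+1)\big(\Phi^{(3)}\big)^2\quad\text{on }I.
\end{equation}
Then, for every locally Lipschitz $f:\R^n\to I$ with $f,\Phi(f)\in L^1(\mvb)$,
\begin{equation}\label{eq:main}
\ent^\Phi_{\mvb}(f)\le\frac{k+2}{2(\beta-1)}\int_{\R^n}\Phi''(f)\,\big\la(2D^2\vphi+mA)^{-1}\na f,\na f\big\ra\,\vphi\,d\mvb .
\end{equation}
\end{theorem}

We first compare this with earlier work. For uniformly log-concave measures, $\Phi$-entropy inequalities hold as soon as $\Phi^{(4)}\Phi''\ge2(\Phi^{(3)})^2$; see \cite{Chafai,BG}. For convex measures with $D^2\vphi\ge c\,\I_n$ and $\beta>n+1$, the inequality
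\begin{equation}\label{eq:old}
\ent^\Phi_{\mvb}(f)\le\frac1{2c(\beta-1)}\int_{\R^n}\Phi''(f)|\na f|^2\vphi\,d\mvb
\end{equation}
has been proved under conditions of the form
\begin{equation}\label{eq:eta}
\Phi^{(4)}\Phi''\ge\Big(2+\frac{\eta}{\beta-n-1}\Big)\big(\Phi^{(3)}\big)^2 .
\end{equation}
Theorem 1.1 of \cite{N19} has $\eta=2n-1+\frac n{8(\beta-1)}$. Gentil and Zugmeyer \cite[Theorem 3.4]{GZ} lowered this to $\eta=1+\frac n{8(\beta-1)}$, also on manifolds with nonnegative Ricci curvature. Bakry, Gentil and Scheffer \cite{BGS} reached $\eta=1$ by harmonic extension, but only for the Cauchy potential $\vphi=1+|x|^2$. Without uniform convexity one has the dimensional Brascamp--Lieb inequality
\begin{equation}\label{eq:BL}
\var_{\mvb}(f)\le\frac1{\beta-1}\int_{\R^n}\la(D^2\vphi)^{-1}\na f,\na f\ra\,\vphi\,d\mvb ,
\end{equation}
proved by Nguyen \cite{N14} following work of Bobkov and Ledoux \cite{BL09}.

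Theorem \ref{main} contains both \eqref{eq:old} and \eqref{eq:BL}. The case $k=0$ is \eqref{eq:BL}. For $k\le\beta-n-1$, inequality \eqref{eq:main} is \eqref{eq:old} with $c\,\I_n$ replaced by the convex combination
\begin{equation}\label{eq:mix}
\frac2{k+2}\,D^2\vphi(x)+\frac k{k+2}\,A(x).
\end{equation}
Taking $k=\beta-n-1$ and $A=c\,\I_n$, and bounding \eqref{eq:mix} below by $c\,\I_n$, gives \eqref{eq:old} with $\eta=1$ for every uniformly convex $\vphi$. This last step can lose a great deal. For example, $\vphi=1+|x|^2+\sum_ix_i^4$ has $c=2$, but it admits the supporting field $A=\mathrm{diag}(2+4x_i^2)$, because $y^4-x^4-4x^3(y-x)\ge2x^2(y-x)^2$. The theorem also covers every $k>\beta-n-1$, a range in which \eqref{eq:old} can fail.

For $1\le p<2$, the function $\Phi(t)=t^{2/p}$ satisfies \eqref{eq:cond} with equality when
\begin{equation}\label{eq:pk}
p=\frac{2(k+1)}{k+2},\qquad\text{that is,}\qquad k=\frac{2(p-1)}{2-p}.
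\end{equation}
The value $k=\beta-n-1$ corresponds to the critical exponent $p_*=\frac{2(\beta-n)}{\beta-n+1}$. The power functions give the following inequalities of Beckner type.

\begin{corollary}\label{cor}
Let $\beta\ge n+1$, $1\le p<2$ and $\tau=\min\{\frac{p-1}{2-p},\frac{\beta-n-1}2\}$. For every supporting field $A$ of $\vphi$ and every nonnegative locally Lipschitz $f\in L^2(\mvb)$,
\begin{equation}\label{eq:beckner}
\int_{\R^n}f^2d\mvb-\Big(\int_{\R^n}f^pd\mvb\Big)^{\frac2p}\le\frac1{\beta-1}\int_{\R^n}\big\la(D^2\vphi+\tau A)^{-1}\na f,\na f\big\ra\,\vphi\,d\mvb .
\end{equation}
\end{corollary}

Letting $\beta\to\infty$ gives a statement about log-concave measures which we have not found in the literature. Let $d\mu=e^{-V}dx$ be a probability measure with $V\in C^2$ and $D^2V>0$, and let $A$ be a supporting field of $V$. Then, for $1\le p<2$,
\begin{equation}\label{eq:logconcave}
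\int_{\R^n}f^2d\mu-\Big(\int_{\R^n}f^pd\mu\Big)^{\frac2p}\le\int_{\R^n}\Big\la\Big(D^2V+\frac{p-1}{2-p}A\Big)^{-1}\na f,\na f\Big\ra\,d\mu .
\end{equation}
At $p=1$ this is the Brascamp--Lieb inequality \cite{BrL}. For the Gaussian measure it is Beckner's inequality \cite{Beckner}. If $A>0$, dividing by $2-p$ and letting $p\uparrow2$ gives the logarithmic Sobolev inequality with weight $2A^{-1}$. This endpoint already follows from the Pr\'ekopa--Leindler argument of \cite{BL00,Gentil}. It is known that $A$ cannot in general be replaced there by a multiple of $D^2V$; see \cite{BL00}, and \cite{KM} for sufficient conditions under which it can.

Our second main result shows that the coefficients and the condition on $\Phi$ are optimal.

\begin{theorem}\label{sharp}
\emph{(a)} Let $\beta\ge n+1$ and $1\le p<2$, with $p\le p_*$ if $n=1$. Let $s,t\ge0$ and $s+t>0$. The inequality
\begin{equation}\label{eq:st}
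\int_{\R^n}f^2d\mvb-\Big(\int_{\R^n}f^pd\mvb\Big)^{\frac2p}\le\frac1{\beta-1}\int_{\R^n}\big\la(sD^2\vphi+tA)^{-1}\na f,\na f\big\ra\,\vphi\,d\mvb
\end{equation}
holds for all $\vphi$, all positive definite supporting fields $A$, and all $f$ as in Corollary \ref{cor}, if and only if
\begin{equation}\label{eq:region}
s\le1\qquad\text{and}\qquad s+t\le\min\Big\{\frac1{2-p},\frac{\beta-n+1}2\Big\}.
\end{equation}
When \eqref{eq:region} fails, there is a counterexample with $A=2\I_n$.

\emph{(b)} Let $\beta>n+1$, with $\beta>5/2$ if $n=1$, and let $\Phi\in C^4(I)$ with $\Phi''>0$. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{eq:old} holds whenever $D^2\vphi\ge c\,\I_n$ with $c>0$;
\item[(ii)] \eqref{eq:old} holds for $\vphi=1+|x|^2$ and $c=2$;
\item[(iii)] \eqref{eq:eta} holds on $I$ with $\eta=1$.
\end{itemize}
\end{theorem}

Thus, for $n\ge2$, inequality \eqref{eq:beckner} implies every valid inequality of the form \eqref{eq:st}. The assumption $\beta\ge n+1$ cannot be weakened either when $n\ge2$. Indeed, linearizing \eqref{eq:old} for the Cauchy measure gives a spectral gap of at least $2(\beta-1)$, and the true gap is smaller for $\beta<n+1$ (see \cite{DM,Huguet}). For $n=1$ and $p>p_*$, inequality \eqref{eq:beckner} holds, but we do not determine the best coefficients.

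We now describe the method. The proofs of \eqref{eq:old} in \cite{N19,GZ} differentiate the entropy twice along a semigroup; we use no semigroup. The localization lemma of Lov\'asz and Simonovits \cite{LS} reduces \eqref{eq:beckner} to a segment. There we pass to a lower bound for the first eigenvalue of a Schr\"odinger operator, a standard duality (see for instance \cite{DEL}). The main step proves this bound by covering the epigraph of $\vphi$ with rays issued from its graph. The Hessian appears in the Jacobian of the covering, and $A$ controls the height of a ray above the graph. Coverings of this type go back to Heintze and Karcher \cite{HK} and to the Alexandrov--Bakelman--Pucci method \cite{Cabre}. Finally, a general $\Phi$ is compared with an osculating power function.

Section \ref{sec:main} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}, followed by the log-concave limit. Section \ref{sec:sharp} contains the proof of Theorem \ref{sharp} and exhibits nonconstant extremal functions. In both sections we write $B=\beta-1$.

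\section{Proof of Theorem \ref{main}}\label{sec:main}

We start in one variable. In the next two lemmas $J=[x_0,x_1]$ is a compact interval, $\vphi\in C^2(J)$ is positive with $\vphi''>0$, and $A\ge0$ is continuous and satisfies \eqref{eq:support} on $J$. We fix an affine function $\ell>0$ on $J$ and a number $0\le k\le\beta-n-1$. We put
\[
S=\vphi''+\frac k2A,\qquad\rho=\ell^{n-1}\vphi^{-\beta},
\]
and we denote by $\nu$ the probability measure on $J$ with density proportional to $\rho$.

\begin{lemma}\label{rays}
Let $\xi\in C^1(J)$ vanish at $x_0$ and $x_1$, and set
\[
\Lambda=\xi'+(n-1)\frac{\ell'}{\ell}\,\xi+S\xi^2,\qquad W=1-\vphi'\xi+\frac{\vphi\Lambda}B .
\]
If $W>0$ on $J$, then $\int_JW^{-k-1}d\nu\ge1$.
\end{lemma}

\begin{proof}
On the epigraph $E=\{(y,v):x_0<y<x_1,\ v>\vphi(y)\}$ consider the weight
\[
G(y,v)=(v-\vphi(y))^k\,\ell(y)^{n-1}\,v^{-\beta-k-1}.
\]
With $C=\int_0^\infty\sigma^k(1+\sigma)^{-\beta-k-1}d\sigma$, integration in $v$ gives
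\begin{equation}\label{eq:mass}
\iint_EG\,dy\,dv=C\int_J\rho\,dx .
\end{equation}
For $x\in(x_0,x_1)$ and $t>0$ define the $C^1$ map
\[
T(x,t)=\Big(x-t\xi(x),\ \vphi(x)+t\big(1-\vphi'(x)\xi(x)\big)\Big).
\]
Its Jacobian determinant is
\[
j(x,t)=(1-t\xi')(1-\vphi'\xi)+\xi\,(\vphi'-t\vphi''\xi-t\vphi'\xi')=1-t\xi'-t\vphi''\xi^2 .
\]
Let $D=\{(x,t):T(x,t)\in E,\ j(x,t)\ge0\}$.

We claim that $T(D)=E$. Fix $(y,v)\in E$ and, for $x\in J$, put
\[
t(x)=v-\vphi(x)-\vphi'(x)(y-x),\qquad g(x)=x-t(x)\xi(x)-y .
\]
By convexity $t(x)\ge v-\vphi(y)>0$. Since $g(x_0)<0<g(x_1)$, the function $g$ has a smallest zero $x\in(x_0,x_1)$, and $g'(x)\ge0$. At this point $y-x=-t(x)\xi(x)$, so $T(x,t(x))=(y,v)$. Moreover $t'(x)=-\vphi''(x)(y-x)=t(x)\vphi''(x)\xi(x)$, so $j(x,t(x))=g'(x)\ge0$. This proves the claim, and the area formula yields
\begin{equation}\label{eq:area}
\iint_EG\,dy\,dv\le\iint_DG(T(x,t))\,j(x,t)\,dx\,dt .
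\end{equation}

Let $(x,t)\in D$ and $(y,v)=T(x,t)$. Below, functions written without argument are evaluated at $x$. Since $v=\vphi+\vphi'\cdot(y-x)+t$, condition \eqref{eq:support} and the fact that $\ell$ is affine give
\[
0<v-\vphi(y)\le t\Big(1-\frac t2A\xi^2\Big),\qquad0<\ell(y)=\ell\cdot\Big(1-t\frac{\ell'}\ell\xi\Big).
\]
Apply the arithmetic--geometric mean inequality to the nonnegative numbers
\[
1-\frac t2A\xi^2,\qquad1-t\frac{\ell'}\ell\xi,\qquad j,\qquad1,
\]
with respective weights $k$, $n-1$, $1$ and $\beta-n-1-k$. The weights add up to $B$, and the arithmetic mean is $\theta=1-t\Lambda/B$. Hence $\theta\ge0$ and
\[
G(T(x,t))\,j(x,t)\le\ell^{n-1}\,t^k\,\theta^B\,v^{-\beta-k-1}.
\]
The points where $\theta=0$ contribute nothing. Where $\theta>0$ we use, for fixed $x$, the increasing change of variable $\sigma=t/\theta$. We have $d\sigma=\theta^{-2}dt$ and
\[
v=\vphi+t(1-\vphi'\xi)=\theta\vphi+tW=\theta(\vphi+\sigma W).
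\]
The powers of $\theta$ cancel:
\[
t^k\theta^Bv^{-\beta-k-1}\,dt=\sigma^k(\vphi+\sigma W)^{-\beta-k-1}\,d\sigma .
\]
The integral of the right-hand side over $(0,\infty)$ is $C\vphi^{-\beta}W^{-k-1}$. So the right-hand side of \eqref{eq:area} is at most $C\int_JW^{-k-1}\rho\,dx$, and we conclude by \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{oneD}
Let $p$ be given by \eqref{eq:pk}. Every positive $z\in C^1(J)$ satisfies
\[
\int_Jz^2d\nu-\Big(\int_Jz^pd\nu\Big)^{\frac2p}\le\frac1B\int_J\frac{z'^2}S\,\vphi\,d\nu .
\]
\end{lemma}

\begin{proof}
Normalize $\int z^pd\nu=1$ and put $U=z^{p-2}$, so that $U^{-k-1}=Uz^2=z^p$. Let
\[
\lambda=\min\Big\{\int_J\Big(\frac{\vphi h'^2}{BS}+Uh^2\Big)d\nu:\ h\in H^1(J),\ \int_Jh^2d\nu=1\Big\}.
\]
This is a regular Sturm--Liouville problem with continuous coefficients. It has a minimizer $h\in C^1(J)$ which is positive on $J$. The function $\rho\vphi h'/S$ is $C^1$, vanishes at both endpoints, and satisfies
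\[
\Big(\frac{\rho\vphi h'}{S}\Big)'=B(U-\lambda)\rho h .
\]
Therefore $\xi=h'/(Sh)$ belongs to $C^1(J)$ and vanishes at the endpoints. With the notation of Lemma \ref{rays},
\[
U-\lambda=\frac{(\rho\vphi\xi h)'}{B\rho h}=\frac{(\rho\vphi\xi)'}{B\rho}+\frac{\vphi S\xi^2}B=\frac{\vphi\Lambda}B-\vphi'\xi=W-1 .
\]
If $\lambda<1$, then $W>U>0$ and $\int W^{-k-1}d\nu<\int z^pd\nu=1$, contrary to Lemma \ref{rays}. Hence $\lambda\ge1$. Using $z$ as a test function gives $\int z^2d\nu\le\frac1B\int z'^2S^{-1}\vphi\,d\nu+1$.
\end{proof}

We return to $\R^n$. The localization lemma \cite{LS} (see also \cite[Lemma 2.1]{KLS}) states the following. \emph{If $u_1,u_2$ are lower semicontinuous integrable functions on $\R^n$ with positive integrals, then there are $a,b\in\R^n$ and a nonnegative affine function $\ell$ on $[0,1]$ such that}
\[
\int_0^1u_i\big((1-r)a+rb\big)\,\ell(r)^{n-1}dr>0,\qquad i=1,2 .
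\]
Let $\Omega$ be a closed ball, and let $\mu_\Omega$ be the probability measure on $\Omega$ with density proportional to $\vphi^{-\beta}$. For $k\ge0$ and $m=\min\{k,\beta-n-1\}$ put
\[
H=D^2\vphi+\frac m2A,\qquad\Gamma(z)=\frac\vphi B\,\la H^{-1}\na z,\na z\ra .
\]

\begin{proposition}\label{ball}
Let $k\ge0$ and let $p$ be given by \eqref{eq:pk}. Every nonnegative Lipschitz function $z$ on $\Omega$ satisfies
\begin{equation}\label{eq:ball}
\int z^2d\mu_\Omega-\Big(\int z^pd\mu_\Omega\Big)^{\frac2p}\le\int\Gamma(z)\,d\mu_\Omega .
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side is nonincreasing in $p$, so it suffices to treat $k=m$. By approximation we may take $z$ positive and $C^1$. Suppose that \eqref{eq:ball} fails. After multiplying $z$ by a constant,
\[
\int z^pd\mu_\Omega<1<\int\big(z^2-\Gamma(z)\big)d\mu_\Omega .
\]
Put $u_1=(1-z^p)\vphi^{-\beta}$ and $u_2=(z^2-\Gamma(z)-1)\vphi^{-\beta}$ in the interior of $\Omega$. On $\partial\Omega$ let $u_i$ be the minimum of the same expression and $0$, and let $u_i=0$ outside $\Omega$. These functions are lower semicontinuous and have positive integrals.

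Take $a,b,\ell$ from the localization lemma. If $a=b$, then $z(a)^p<1<z(a)^2$, which is impossible. So $J=[a,b]\cap\Omega$ is a nondegenerate segment, with unit direction $e$. Shortening $J$ slightly, we keep both integrals positive and arrange that $\ell>0$ on $J$. The probability measure $\nu$ on $J$ with density proportional to $\ell^{n-1}\vphi^{-\beta}$ then satisfies
\begin{equation}\label{eq:needle}
\int z^pd\nu<1<\int\big(z^2-\Gamma(z)\big)d\nu .
\end{equation}
Parametrize $J$ by arclength. Lemma \ref{oneD} applies to the restrictions of $\vphi$ and $\la Ae,e\ra$, and $S=\la He,e\ra$. By the Cauchy--Schwarz inequality, $\la\na z,e\ra^2/S\le\la H^{-1}\na z,\na z\ra$. Hence $\int(z^2-\Gamma(z))d\nu\le(\int z^pd\nu)^{2/p}$, which contradicts \eqref{eq:needle}.
\end{proof}

The next lemma passes from power functions to a general $\Phi$. Its proof uses only \eqref{eq:ball} and the chain rule for $\Gamma$.

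\begin{lemma}\label{transfer}
If $\Phi''>0$ and \eqref{eq:cond} holds, then every Lipschitz $f:\Omega\to I$ satisfies
\begin{equation}\label{eq:transfer}
\ent^\Phi_{\mu_\Omega}(f)\le\frac{k+2}4\int\Phi''(f)\Gamma(f)\,d\mu_\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive of $\sqrt{\Phi''}$ and put $z=\zeta(f)$, so that $\Gamma(z)=\Phi''(f)\Gamma(f)$. Apply \eqref{eq:ball} to $1+\ep z$ and let $\ep\to0$. Since $2-p=2/(k+2)$, this gives
\begin{equation}\label{eq:poincare}
\frac12\var_{\mu_\Omega}(z)\le\frac{k+2}4\int\Gamma(z)\,d\mu_\Omega .
\end{equation}
If $k=0$, then $\Phi$ is quadratic and this is \eqref{eq:transfer}.

Assume $k>0$. Put $\gamma=p-1=k/(k+2)$, and define $h>0$ on $\zeta(I)$ by $h(\zeta(r))=\Phi''(r)^{-1/(2\gamma)}$. Then
\[
h'(\zeta(r))=-\frac1{2\gamma}\,\Phi''(r)^{-\frac{2k+1}k}\,\Phi^{(3)}(r).
\]
By \eqref{eq:cond} the right-hand side is nonincreasing in $r$, so $h$ is concave.

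Let $z_0=\zeta(r_0)$ with $r_0\in I$. The derivatives of $\zeta^{-1}$ and of $\Phi'\circ\zeta^{-1}$ are $h^\gamma$ and $h^{-\gamma}$ respectively. Therefore
\[
\Phi(f)-\Phi(r_0)-\Phi'(r_0)(f-r_0)=\int_{z_0}^z\int_{z_0}^w\Big(\frac{h(w)}{h(v)}\Big)^\gamma dv\,dw .
\]
By convexity of $\Phi$, the mean of the left-hand side is at least $\ent^\Phi_{\mu_\Omega}(f)$.

Put $\kappa=h'(z_0)/h(z_0)$ and $h_0(w)=1+\kappa(w-z_0)$. Concavity gives $h_0\ge h/h(z_0)>0$ on $\zeta(I)$. The function $h'h_0-\kappa h$ vanishes at $z_0$ and has derivative $h''h_0\le0$. So $h/h_0$ is nondecreasing to the left of $z_0$ and nonincreasing to the right. It follows that $h(w)/h(v)\le h_0(w)/h_0(v)$ whenever $v$ lies between $z_0$ and $w$. Thus, for every $z_0\in\zeta(I)$,
\begin{equation}\label{eq:osc}
\ent^\Phi_{\mu_\Omega}(f)\le\int\Big[\int_{z_0}^z\int_{z_0}^w\Big(\frac{h_0(w)}{h_0(v)}\Big)^\gamma dv\,dw\Big]d\mu_\Omega .
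\end{equation}

We now choose $z_0$. The quantity
\[
M(z_0)=\int\Big[\int_{z_0}^zh_0(w)^\gamma dw\Big]d\mu_\Omega,
\]
in which $h_0$ depends on $z_0$, is continuous in $z_0$. It is nonnegative at $z_0=\min z$ and nonpositive at $z_0=\max z$. Fix a zero $z_0$ of $M$.

If $\kappa=0$, then $z_0=\int z\,d\mu_\Omega$ and the right-hand side of \eqref{eq:osc} is $\frac12\var_{\mu_\Omega}(z)$. We conclude by \eqref{eq:poincare}.

If $\kappa\ne0$, put $g=h_0(z)>0$. The equation $M(z_0)=0$ says that $\int g^pd\mu_\Omega=1$, and the bracket in \eqref{eq:osc} equals
\[
\frac1{\kappa^2(1-\gamma)}\Big(\frac{g^2-1}2-\frac{g^p-1}p\Big).
\]
Since $1-\gamma=2/(k+2)$ and $\Gamma(g)=\kappa^2\Gamma(z)$, inequality \eqref{eq:ball} for $g$ gives
\[
\ent^\Phi_{\mu_\Omega}(f)\le\frac{k+2}{4\kappa^2}\Big(\int g^2d\mu_\Omega-1\Big)\le\frac{k+2}4\int\Gamma(z)\,d\mu_\Omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
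Let $\Omega$ increase to $\R^n$ in \eqref{eq:transfer} and in \eqref{eq:ball}. The left-hand sides converge by dominated convergence. The right-hand sides converge by monotone convergence, since $\mvb(\Omega)\to1$. The limits are \eqref{eq:main} and, as $m/2=\tau$, \eqref{eq:beckner}.
\end{proof}

It remains to derive the log-concave inequality \eqref{eq:logconcave}. Fix $k$ and $\Omega$. For large $\beta$ the function $\vphi_\beta=1+V/\beta$ is positive on $\Omega$, it has the supporting field $A/\beta$, and $m=k$. The proofs of \eqref{eq:ball} and \eqref{eq:transfer} involve only the restriction of the potential to $\Omega$, so both apply to $\vphi_\beta$. As $\beta\to\infty$ we have $\vphi_\beta\to1$ and $\vphi_\beta^{-\beta}\to e^{-V}$ uniformly on $\Omega$. Passing to the limit and then letting $\Omega$ increase to $\R^n$, we obtain \eqref{eq:logconcave} from \eqref{eq:ball}. In the same way \eqref{eq:transfer} gives, for every $\Phi$ as in Theorem \ref{main},
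\[
\ent^\Phi_\mu(f)\le\frac{k+2}2\int_{\R^n}\Phi''(f)\,\big\la(2D^2V+kA)^{-1}\na f,\na f\big\ra\,d\mu .
\]

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

In this section $\mu$ stands for $\mvb$, and $a=\beta-n+1$.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Condition \eqref{eq:region} says that $s\le1$ and $s+t\le1+\tau$. In that case
\[
(D^2\vphi+\tau A)-(sD^2\vphi+tA)=(1-s)(D^2\vphi-A)+(1+\tau-s-t)A\ge0,
\]
and \eqref{eq:st} follows from Corollary \ref{cor}. Conversely, assume \eqref{eq:st} for $A=2\I_n$ and all $\vphi$ with $D^2\vphi\ge2\I_n$. We test it on three families of examples.

\emph{Step 1: $s+t\le1/(2-p)$.} Take $\vphi=1+|x|^2$ and $f=1+\ep g$ with $g$ bounded and Lipschitz. Letting $\ep\to0$ gives
\[
(2-p)\var_\mu(g)\le\frac1{2B(s+t)}\int|\na g|^2\vphi\,d\mu .
\]
By truncation this holds for $g=x_1$. An integration by parts shows that $\int\vphi\,d\mu=2B\int x_1^2\,d\mu<\infty$, and the bound follows.

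\emph{Step 2: $s\le1$.} We may assume $s>0$. For $N>0$ take
\[
\vphi=1+|x|^2+N(x_1)_+^3,\qquad f=(\partial_1\vphi)_+ .
\]
Then $f\in L^2(\mu)$, because $f^2$ is bounded by a multiple of $\vphi^{4/3}$ and $2(\beta-\frac43)>n$. On $\{x_1>0\}$ we have $\na f=(D^2\vphi)e_1$, and $f$ vanishes elsewhere. So the right-hand side of \eqref{eq:st} is at most
\[
\frac1{sB}\int(\partial_1f)\,\vphi\,d\mu=\frac1s\int f\,\partial_1\vphi\,d\mu=\frac1s\int f^2d\mu ,
\]
where we integrated by parts in $x_1$. By H\"older's inequality the left-hand side is at least $\big(1-\mu(x_1>0)^{2/p-1}\big)\int f^2d\mu$. Since $\mu(x_1>0)\to0$ as $N\to\infty$, we get $s\le1$.

For $p\le p_*$ we have $1/(2-p)\le a/2$, so these two steps settle the case $n=1$.

\emph{Step 3: $s+t\le a/2$ when $n\ge2$.} Take $\vphi_\delta=|x|^2+\sqrt{\delta^2+|x|^2}$ and $f=u(|x|)$, where $u\ge0$ is Lipschitz with compact support in $(0,\infty)$. The integrand on the right of \eqref{eq:st} is at most $u'^2\vphi_\delta/(2(s+t))$. As $\delta\to0$, the potential $\vphi_\delta$ decreases to $r(1+r)$, where $r=|x|$, and $Z_{\vphi_\delta,\beta}\to\infty$ because $\beta\ge n$. Multiply \eqref{eq:st} by $Z_{\vphi_\delta,\beta}$. The term containing $f^p$ then carries the factor $Z_{\vphi_\delta,\beta}^{1-2/p}$, which tends to $0$. In the limit,
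\begin{equation}\label{eq:hardy}
2(s+t)B\int_0^\infty u^2\,r^{-a}(1+r)^{-\beta}dr\le\int_0^\infty u'^2\,w\,dr,\qquad w=r^{1-a}(1+r)^{-B}.
\end{equation}
The function $u_0=r^a$ solves $-(wu_0')'=aB\,r^{-a}(1+r)^{-\beta}u_0$. Hence, for $u=\chi u_0$ with $\chi$ Lipschitz and compactly supported in $(0,\infty)$,
\[
\int_0^\infty u'^2w\,dr=aB\int_0^\infty u^2\,r^{-a}(1+r)^{-\beta}dr+\int_0^\infty\chi'^2\,r^{a+1}(1+r)^{-B}dr .
\]
Since $n\ge2$, we have $a\le B$, and so $r^{a+1}(1+r)^{-B}\le r$. For $\chi=(1-|\log r|/N)_+$ the last integral is therefore at most $2/N$, while the preceding one is positive and increases with $N$. Letting $N\to\infty$ in \eqref{eq:hardy} gives $2(s+t)\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Theorem \ref{main} with $k=\beta-n-1$ and $A=c\,\I_n$ shows that (iii) implies (i), and (i) contains (ii). Assume (ii). We expand \eqref{eq:old} to fourth order around a constant.

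Let $\vphi=1+|x|^2$ and $d=2\beta-n$. Our assumptions give $d>4$, so $\vphi^2\in L^1(\mu)$ and
\begin{equation}\label{eq:tail}
\int_{|x|>R}\vphi^{i/2}d\mu=O(R^{i-d}),\qquad0\le i\le4 .
\end{equation}
The operator $\mathcal L=-\frac1{2B}\vphi\Delta+\la x,\na\ra$ satisfies
\begin{equation}\label{eq:ibp}
\int g_1\,\mathcal Lg_2\,d\mu=\frac1{2B}\int\la\na g_1,\na g_2\ra\,\vphi\,d\mu
\end{equation}
for polynomials whose degrees add up to at most $4$. Put
\[
u=x_1,\qquad v_1=x_1^2-\frac{|x|^2}n,\qquad v_2=\frac{|x|^2}n-\frac1{d-2}.
\]
These functions are orthogonal and have mean zero, and $u^2-v_1-v_2$ is constant. Moreover $\mathcal Lu=u$ and $\mathcal Lv_i=\lambda_iv_i$, with $\lambda_1=2$ and $\lambda_2=2-n/B>1$.

Let $\omega=1/((d-2)(d-4))$. The standard moments $\int x_1^4d\mu=3\omega$ and $\int|x|^4d\mu=n(n+2)\omega$ give
\[
\int v_1^2d\mu=\frac{2(n-1)}n\,\omega,\qquad\int v_2^2d\mu=\frac{4B}{n(2B-n)}\,\omega,
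\]
and therefore
\begin{equation}\label{eq:sum}
\sum_{i=1}^2\frac{\lambda_i^2}{\lambda_i-1}\int v_i^2d\mu=\Big(8+\frac4{B-n}\Big)\omega .
\end{equation}

Fix $r\in I$, write $\Phi_j=\Phi^{(j)}(r)$, and define
\[
v=-\frac{\Phi_3}{4\Phi_2}\sum_{i=1}^2\frac{\lambda_i}{\lambda_i-1}\,v_i,\qquad w=\chi(x/R)\,(\ep u+\ep^2v).
\]
Here $\chi$ is a smooth compactly supported cutoff equal to $1$ on the unit ball, and $R=\ep^{-\alpha}$ with $\frac2{d-2}<\alpha<1$. Thus $\ep R\to0$ and $\ep^2R^{2-d}=o(\ep^4)$ as $\ep\to0$. We have $\sup|w|\to0$ and $|w|+\sqrt\vphi\,|\na w|=O(\ep)\sqrt\vphi$ uniformly on $\R^n$. Also $\int w\,d\mu=O(\ep R^{1-d})=o(\ep^2)$ by \eqref{eq:tail}.

By Taylor's formula, the right-hand side minus the left-hand side of \eqref{eq:old} for $f=r+w$ equals
\[
\delta=\sum_{j=2}^4\Phi_j\int\Big(\frac{w^{j-2}|\na w|^2\vphi}{4B\,(j-2)!}-\frac{w^j}{j!}\Big)d\mu+o(\ep^4).
\]
By \eqref{eq:tail}, the region $|x|>R$ contributes $O(\ep^2R^{2-d})=o(\ep^4)$. For $|x|\le R$ the integrands are polynomials in $\ep$, in which the coefficient of $\ep^i$ is $O(\vphi^{i/2})$. The terms with $i\ge5$ contribute $O(\ep^4\cdot\ep R)=o(\ep^4)$. The terms with $i\le4$ may be integrated over all of $\R^n$, again with an error $o(\ep^4)$.

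The coefficient of $\ep^2$ vanishes because $\mathcal Lu=u$, and that of $\ep^3$ vanishes by parity. Using \eqref{eq:ibp}, and then the definition of $v$ and \eqref{eq:sum}, we find
\begin{align*}
\lim_{\ep\to0}\frac\delta{\ep^4}&=\frac{\Phi_2}2\int v\,(\mathcal Lv-v)\,d\mu+\frac{\Phi_3}4\int u^2\,\mathcal Lv\,d\mu+\frac{\Phi_4}{24}\int u^4d\mu\\
&=\frac\omega8\Big[\Phi_4-\Big(2+\frac1{\beta-n-1}\Big)\frac{\Phi_3^2}{\Phi_2}\Big].
\end{align*}
By (ii) this limit is nonnegative. Since $r\in I$ is arbitrary, (iii) follows.
\end{proof}

We end with a family of extremal functions. It is asked in \cite{BGS} whether the Beckner inequalities for the Cauchy measure have nonconstant extremals when $p>1$. They do when $n\ge3$ and $p=p_*$. Let $\vphi=1+|x|^2$, $A=2\I_n$ and $f=|x-x_0|^a$ with $x_0\in\R^n$. A direct computation gives $f\mathcal Lf=\frac a2\big(f^2-\vphi(x_0)f^p\big)$. For $n\ge3$ we have $f\in L^2(\mu)$, and the boundary terms in the integration by parts are $O(R^{2-n})$. Hence the right-hand side of \eqref{eq:beckner} equals
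\[
\frac1{aB}\int|\na f|^2\vphi\,d\mu=\int f^2d\mu-\vphi(x_0)\int f^pd\mu .
\]
The inversion $x\mapsto x_0+\vphi(x_0)(x-x_0)/|x-x_0|^2$ shows that $\int f^pd\mu=\vphi(x_0)^{a-1}$. Since $2/p=a/(a-1)$, we get $\vphi(x_0)\int f^pd\mu=(\int f^pd\mu)^{2/p}$, and equality holds in \eqref{eq:beckner}.

\begin{thebibliography}{99}

\bibitem{BGS} D. Bakry, I. Gentil and G. Scheffer, \emph{Sharp Beckner-type inequalities for Cauchy and spherical distributions}, Studia Math. 251 (2020), 219--245.

\bibitem{Beckner} W. Beckner, \emph{A generalized Poincar\'e inequality for Gaussian measures}, Proc. Amer. Math. Soc. 105 (1989), 397--400.

\bibitem{BL00} S. G. Bobkov and M. Ledoux, \emph{From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geom. Funct. Anal. 10 (2000), 1028--1052.

\bibitem{BL09} S. G. Bobkov and M. Ledoux, \emph{Weighted Poincar\'e-type inequalities for Cauchy and other convex measures}, Ann. Probab. 37 (2009), 403--427.

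\bibitem{BG} F. Bolley and I. Gentil, \emph{Phi-entropy inequalities for diffusion semigroups}, J. Math. Pures Appl. 93 (2010), 449--473.

\bibitem{BrL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{Cabre} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008), 425--457.

\bibitem{Chafai} D. Chafa\"{\i}, \emph{Entropies, convexity, and functional inequalities}, J. Math. Kyoto Univ. 44 (2004), 325--363.

\bibitem{DM} J. Denzler and R. J. McCann, \emph{Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology}, Arch. Ration. Mech. Anal. 175 (2005), 301--342.

\bibitem{DEL} J. Dolbeault, M. J. Esteban and A. Laptev, \emph{Spectral estimates on the sphere}, Anal. PDE 7 (2014), 435--460.

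\bibitem{Gentil} I. Gentil, \emph{From the Pr\'ekopa--Leindler inequality to modified logarithmic Sobolev inequality}, Ann. Fac. Sci. Toulouse Math. 17 (2008), 291--308.

\bibitem{GZ} I. Gentil and S. Zugmeyer, \emph{A family of Beckner inequalities under various curvature-dimension conditions}, Bernoulli 27 (2021); arXiv:1903.00214.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem{Huguet} B. Huguet, \emph{Poincar\'e inequalities and integrated curvature-dimension criterion for generalised Cauchy and convex measures}, arXiv:2302.02684.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. 13 (1995), 541--559.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Riemannian metrics on convex sets with applications to Poincar\'e and log-Sobolev inequalities}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1510.02971.

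\bibitem{LS} L. Lov\'asz and M. Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms 4 (1993), 359--412.

\bibitem{N14} V. H. Nguyen, \emph{Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem}, J. Funct. Anal. 266 (2014), 931--955.

\bibitem{N19} V. H. Nguyen, \emph{$\Phi$-entropy inequalities and asymmetric covariance estimates for convex measures}, Bernoulli 25 (2019); arXiv:1810.07141.

\end{thebibliography}

\end{document}
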